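\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nc}{\newcommand}
\nc{\Z}{\mathbb Z}\nc{\Q}{\mathbb Q}\nc{\C}{\mathbb C}
\nc{\g}{\mathfrak g}\nc{\bo}{\mathfrak b}\nc{\lr}{\mathfrak l}
\nc{\n}{\mathfrak n}\nc{\m}{\mathfrak m}\nc{\ur}{\mathfrak u}
\nc{\tr}{\mathfrak t}\nc{\z}{\mathfrak z}\nc{\w}{\mathfrak w}
\nc{\LL}{\mathcal L}\nc{\eps}{\varepsilon}
\nc{\ad}{\operatorname{ad}}\nc{\Ad}{\operatorname{Ad}}
\nc{\dcl}{\operatorname{dcl}}\nc{\acl}{\operatorname{acl}}
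\nc{\cb}{\operatorname{Cb}}\nc{\tp}{\operatorname{tp}}\nc{\stp}{\operatorname{stp}}
\nc{\ann}{\operatorname{ann}}\nc{\End}{\operatorname{End}}\nc{\Hom}{\operatorname{Hom}}

\title[Groups and the CBP]{Which groups of finite Morley rank have the canonical base property?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group $G$ of finite Morley rank, in the pure language of groups, has the Canonical Base Property (CBP) if and only if $G^\circ/Z(G^\circ)$ is almost internal to the strongly minimal sets. This is a converse to a theorem of Kowalski and Pillay. When the simple sections of $G$ are algebraic, we show that there are exactly two obstructions to the CBP: commutative local rings of characteristic $0$, and nilpotent subgroups of bounded exponent. We then classify the connected algebraic groups of characteristic $0$ with the CBP. Such a group fails the CBP exactly when a nilpotent element of the centroid of its Lie algebra acts non-trivially on the derived algebra, and in that case the failure is witnessed by an interpretable ring of dual numbers.
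\end{abstract}

\maketitle

\section{Introduction}

The Canonical Base Property (CBP) says that a theory of finite rank is one-based modulo its non-modular strongly minimal sets. It holds in compact complex spaces and in the finite rank part of differentially closed fields \cite{PZ03}, and it was named by Moosa and Pillay \cite{MP08}. Hrushovski, Palac\'in and Pillay \cite{HPP13} found the first theory of finite Morley rank without it. Further examples, again obtained as covers, are due to Loesch \cite{Lo21} and to Blossier and Jimenez \cite{BJ22}.

Loesch and Palac\'in \cite{LP23} showed that the CBP already fails among ordinary algebraic objects. The structure of \cite{HPP13} is in essence the ring of dual numbers $\C[\eps]$, where $\eps^2=0$, and they classified the commutative rings of finite Morley rank with infinite residue fields that have the CBP. They also produced pure groups without the CBP, of two kinds: $2$-step nilpotent algebraic groups over $\C$, and $2$-step nilpotent groups of exponent $p$ built from Baudisch's Lie algebra.

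Our aim is to pass from these examples to a classification for groups. One necessary condition was known. Kowalski and Pillay \cite{KP06} proved that under the CBP every connected group is almost internal to the strongly minimal sets modulo its center. Below we just say \emph{almost internal}. For groups with extra structure this condition is not sufficient, since $\C[\eps]$ is an expansion of an abelian group. In Section \ref{s:pure} we prove that for pure groups it is.

\begin{thm}[Theorem \ref{T:pure}]\label{A}
A group $G$ of finite Morley rank has the CBP in the pure language of groups if and only if $G^\circ/Z(G^\circ)$ is almost internal.
\end{thm}

Next we ask what can prevent this quotient from being almost internal. Recall that a \emph{$K$-group} is a group of finite Morley rank whose infinite simple definable sections are algebraic. Solvable groups and algebraic groups are $K$-groups, and the Cherlin--Zilber conjecture states that every group of finite Morley rank is one. In Sections \ref{s:scalars} and \ref{s:two} we show that the two kinds of examples in \cite{LP23} represent the only two mechanisms.

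\begin{thm}[Theorem \ref{T:two}]\label{B}
A pure $K$-group $G$ fails the CBP if and only if at least one of the following holds in $G$:
\begin{enumerate}[(i)]
\item some interpretable commutative local ring of characteristic $0$ is not almost strongly minimal;
\item some connected nilpotent definable subgroup of bounded exponent has a derived subgroup which is not almost internal.
\end{enumerate}
\end{thm}

For algebraic groups of characteristic $0$ only (i) can occur, and in Section \ref{s:alg} we turn it into linear algebra. The \emph{centroid} of a Lie algebra $\g$ is the algebra of linear maps $c:\g\to\g$ such that $c[x,y]=[x,cy]$ for all $x$ and $y$.

\begin{thm}[Theorem \ref{T:alg}]\label{C}
Let $G$ be a connected algebraic group, not necessarily affine, over a saturated algebraically closed field $K$ of characteristic $0$, and let $\g$ be its Lie algebra. The following are equivalent:
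\begin{enumerate}
\item The pure group $G$ fails the CBP.
\item The pure group $G$ interprets a copy of the ring $K[\eps]$ which is not almost strongly minimal in $G$.
\item Some nilpotent element of the centroid of $\g$ is non-zero on $[\g,\g]$.
\end{enumerate}
\end{thm}

Conditions (1) and (3) are unaffected by extending $K$, so they are equivalent over every algebraically closed field of characteristic $0$. In particular the CBP depends only on the Lie algebra. It holds for all parabolic subgroups of reductive groups, and the least dimension in which it fails is $4$. The dual numbers also account for every failure of the Kowalski--Pillay condition in an arbitrary structure interpretable in $\mathrm{ACF}_0$ (Corollary \ref{C:relic}).

We do not know whether Theorem \ref{B} holds without an assumption on simple sections. Nor do we give an algebraic criterion for its alternative (ii), beyond Remark \ref{R:Lazard}.

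The closest precedents for Theorem \ref{A} are the rigidity criterion \cite[Theorem 2.1]{HPP13} and the treatment of the rings $\mathbb F_q\oplus\m$ in \cite[Section 6.2]{LP23}. Like the latter, our proof constructs automorphisms, which we obtain by a standard extension argument from the model theory of modules. The interpretation of a ring from a bilinear map goes back to Myasnikov \cite{My90}, see also \cite{MS14}. We use the smallest ring of scalars rather than the largest, because it preserves every definable subgroup. Automorphisms induced by derivations appear in \cite{BT73,HPP13,LP23}. For related work on solvable groups of finite Morley rank and on algebraic groups as pure groups, see Alt\i nel and Wilson \cite{AW11} and Fr\'econ \cite{Fr18}.

Section \ref{s:prelim} collects the facts that we need. Our general references are \cite{TZ12} for stability and \cite{BN94,ABC08} for groups.

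\section{Internality and the Canonical Base Property}\label{s:prelim}

We work in a saturated structure of finite Morley rank, with imaginaries, and definable sets may use parameters. Properties of a definable group or ring always refer to the structure induced on it. We write $H'$ for the derived subgroup of $H$, and $\g'$ for $[\g,\g]$.

Let $\Sigma$ be a family of definable sets. A definable set is \emph{$\Sigma$-internal} if it is contained in $\dcl(C\cup Y_1\cup\dots\cup Y_n)$ for a finite set $C$ and some $Y_i\in\Sigma$. It is \emph{almost $\Sigma$-internal} if this holds with $\acl$ in place of $\dcl$. A stationary type is (almost) $\Sigma$-internal if some non-forking extension contains such a set. When $\Sigma$ is not mentioned, it is the family of all strongly minimal sets. A set is \emph{almost strongly minimal} if it is almost internal to a single strongly minimal set.

By stable embeddedness, if $Y$ is $C$-definable, then an element lies in $\dcl(C\cup Y)$ exactly when it is fixed by all automorphisms fixing $C\cup Y$ pointwise \cite[Section 10.1]{TZ12}.

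\begin{definition}
The theory has the \emph{CBP} if $\stp(\cb(\stp(a/b))/a)$ is almost internal for all finite tuples $a$ and $b$.
\end{definition}

By a theorem of Chatzidakis \cite{Ch12}, it makes no difference to allow only non-modular strongly minimal sets here, see \cite[Remark 1.2]{HPP13}.

\begin{fact}[{\cite[Section 4]{KP06}, \cite[Proposition 2.6]{LP23}}]\label{F:KP}
Assume the CBP. Then $H/Z(H)$ is almost internal for every connected definable group $H$, and $R/\ann(R)$ is almost internal for every connected definable ring $R$.
\end{fact}

\begin{fact}[{\cite{CR76}, \cite[Fact 2.3 and Section 6]{LP23}}]\label{F:rings}
A definable commutative unitary ring is a finite product of definable local rings with nilpotent maximal ideals. Let $S$ be a definable commutative local ring of characteristic $0$. Then $S$ is connected and Noetherian, and its residue field $k$ is algebraically closed. Moreover $S$ is almost internal if and only if it is almost $k$-internal, if and only if it is almost strongly minimal.
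\end{fact}

The following are consequences of Zilber's Indecomposability Theorem.

\begin{fact}[{\cite[Section 5.4]{BN94}}]\label{F:Zilber}
Let $G$ be a definable group.
\begin{enumerate}
\item A subgroup generated by connected definable subgroups is definable and connected, and is a finite product of some of them.
\item If $X\le G$ is connected and definable and $Y\subset G$, then $[X,Y]$ is definable and connected. It is a finite product of sets $\{[x,y]\mid x\in X\}^{\pm1}$ with $y\in Y$.
\item Every definable normal subgroup of $G$ has a finite series of definable subgroups, normal in $G$, with almost internal factors.
\item Every infinite definable field is almost strongly minimal.
\end{enumerate}
\end{fact}

\begin{lemma}\label{L:comm}
In the situation of Fact \ref{F:Zilber}(2), the group $[X,Y]$ is internal to $X/C_X(Y)$. In particular, if $H$ is connected, then $H'$ is almost internal if and only if $H/Z(H)$ is.
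\end{lemma}
\begin{proof}
For $y\in Y$, the commutator $[x,y]$ depends only on the coset of $x$ modulo $C_X(Y)$. This gives the first statement, and shows that $H'$ is internal to $H/Z(H)$. Conversely, write $Z(H)=C_H(h_1,\dots,h_n)$. Then $x\mapsto([x,h_i])_i$ induces a definable injection of $H/Z(H)$ into $(H')^n$.
\end{proof}

\begin{fact}\label{F:solv}
Let $G$ be a connected definable group.
\begin{enumerate}
\item If $G$ is nilpotent, then it is a central product $D*U$ of connected definable characteristic subgroups, where $D$ is divisible, $U$ has bounded exponent and $D\cap U$ is finite. As an abstract group $D=T\times D_0$, where $D_0$ is torsion-free and $T$ is a central torsion subgroup with finitely many elements of each order \cite{Ne91}.
\item If $G$ is solvable, then $G'$ is nilpotent. If moreover $X$ is a connected abelian normal section with no proper non-trivial connected definable $G$-invariant subgroup, then $G/C_G(X)$ is trivial or embeds definably in the multiplicative group of a definable field \cite[Chapter 9]{BN94}.
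\item If $G$ is solvable and $N$ is a definable normal subgroup with $G/N$ nilpotent, then $G=QN$ for a connected nilpotent definable subgroup $Q$, namely a Carter subgroup \cite{Fr00}, \cite[Section I.8]{ABC08}.
\item If $G$ is a $K$-group, then its quotient by its solvable radical is a direct product of definable simple algebraic groups \cite[Section II.4]{ABC08}.
\end{enumerate}
\end{fact}

We also use that torsion elements of a definable quotient lift to torsion elements, and that torsion-free definable groups are divisible. Thus definable subgroups of a torsion-free group are connected, and its definable quotients are torsion-free. Finally, we recall the Mal'cev correspondence.

\begin{fact}[{\cite[Chapter 10]{Kh98}}]\label{F:Malcev}
A torsion-free divisible nilpotent group $X$ carries a functorial structure $\LL(X)$ of Lie $\Q$-algebra on the same set. The Lie bracket of $x$ and $y$ is a product of rational powers of their iterated group commutators, and $x+y$ is $xy$ times such a product. Divisible (normal) subgroups correspond to subalgebras (ideals), and the correspondence preserves quotients, centers and derived subgroups. In particular $\LL(X)$ is definable when $X$ is.
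\end{fact}

\section{Pure groups}\label{s:pure}

In this section the structure is a saturated group $G$ of finite Morley rank in the language of groups. Put $H=G^\circ$, $Z=Z(H)$ and $A=H/H'$. By Fact \ref{F:Zilber}(3), choose definable normal subgroups
\[
Z=Z_0\ge Z_1\ge\dots\ge Z_s=1
\]
of $G$ with almost internal factors. Let $Y$ be the disjoint union of $H/Z$ and the groups $Z_i/Z_{i+1}$. Fix representatives $g_1=1,g_2,\dots,g_r$ of the cosets of $H$, and a finite set $C\subset G$ which contains them and over which all of this is defined.

\begin{prop}\label{P:cb}
Let $M\preceq G$ be a small model containing $C$, and let $a$ be a finite tuple from $H$. Then $\cb(a/M)\subset\dcl(C,a,Y)$.
\end{prop}
\begin{proof}
Let $p$ be the non-forking extension of $\tp(a/M)$ to $G$, and realise it by $a^*$ in an elementary extension $G^*$. We use a star for the interpretation of a definable set in $G^*$. Let $\sigma$ be an automorphism of $G$ fixing $C$, $a$ and $Y$ pointwise. We must show that $\sigma$ fixes $p$. For this it is enough to extend $\sigma$ to an automorphism of $G^*$ which fixes $a^*$.

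As $\sigma$ is trivial on $H/Z$, the map $x\mapsto x^{-1}\sigma(x)$ is a homomorphism $H\to Z$. It induces a homomorphism $f:A\to Z$. Write $A$ and $Z$ additively, and write $\bar x$ for the image in $A$ of $x\in H$. We regard $A$ and $Z$ as structures in one language, that of $G/H$-modules with unary predicates $P_0,\dots,P_{s-1}$. In $A$ the predicate $P_i$ names the image of $Z_i$, and in $Z$ it names $Z_{i+1}$. Since $\sigma$ fixes the $g_j$ and the factors $Z_i/Z_{i+1}$, the map $f$ is a homomorphism for this language. Also $f(\bar a)=0$. In both structures, positive primitive (pp) formulas without parameters define subgroups.

\smallskip
\noindent\emph{Claim 1.} The partial map $A^*\to Z^*$ which extends $f$ and sends $\bar a^*$ to $0$ is well defined and preserves pp-formulas.

\noindent\emph{Proof of Claim 1.} Suppose that $A^*\models\varphi(\bar a^*,m)$, where $\varphi$ is pp and $m$ is a tuple from $A$. The set of tuples from $A$ with this property is $M$-definable, by definability of $p$. So it contains a tuple $m_0$ from $M^{\rm eq}$. Subtracting, we get $A\models\varphi(0,m-m_0)$. Since $a$ and $a^*$ have the same type over $M$, we also have $A\models\varphi(\bar a,m_0)$. Adding, we get $A\models\varphi(\bar a,m)$, and applying $f$ gives $Z\models\varphi(0,f(m))$. Applied to equalities, this also shows that the map is well defined. \hfill$\square${\tiny Claim 1}

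\smallskip
\noindent\emph{Claim 2.} This partial map extends to a homomorphism $f^*:A^*\to Z^*$ for the above language.

\noindent\emph{Proof of Claim 2.} Let $f^*$ be a maximal extension preserving pp-formulas, and let $y\in A^*$. Consider the sets $\varphi(Z^*,f^*(m))$, where $\varphi$ is pp, the tuple $m$ lies in the domain of $f^*$, and $A^*\models\varphi(y,m)$. Each is non-empty, because $\exists x\,\varphi(x,m)$ is preserved. Thus they are cosets of definable subgroups, and they form a family closed under finite intersections. By the descending chain condition they have a common point, to which we may send $y$. Hence $f^*$ is total. \hfill$\square${\tiny Claim 2}

\smallskip
Define $\sigma^*(xg_j)=x\,f^*(\bar x)\,g_j$ for $x\in H^*$. The homomorphism $f^*$ is $G/H$-equivariant and takes values in the center of $H^*$. It vanishes on those elements $g_ig_jg_k^{-1}$ which lie in $H$, as $\sigma$ fixes them. Therefore $\sigma^*$ is an endomorphism of $G^*$. It preserves each $Z_i^*$ and induces the identity on $G^*/Z^*$ and on each $Z_i^*/Z_{i+1}^*$, so it is bijective. As the language is that of groups, it is an automorphism of the structure $G^*$. It extends $\sigma$ and fixes $a^*$.
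\end{proof}

\begin{theorem}\label{T:pure}
For a pure group $G$ of finite Morley rank, the following are equivalent:
\begin{enumerate}
\item $G$ has the CBP.
\item $G^\circ/Z(G^\circ)$ is almost internal.
\item $(G^\circ)'$ is almost internal.
\end{enumerate}
\end{theorem}
\begin{proof}
By Fact \ref{F:KP} and Lemma \ref{L:comm}, it remains to show that (2) implies (1). Under (2) the set $Y$ is almost internal.

Let $a,b$ be imaginary tuples and let $e=\cb(\stp(a/b))$. After applying an automorphism we may assume that $ab$ is independent from $C$. Choose a model $M$ containing $b$ and $C$, and independent from $a$ over $b$. Then choose a real tuple $a'$ with $a\in\dcl(a')$ which is independent from $M$ over $a$. Over $C$, the tuple $a'$ is interdefinable with a tuple from $H$. So Proposition \ref{P:cb} gives
\[
e\in\dcl(\cb(a'/M))\subset\dcl(C,a',Y).
\]
Now $e$ is independent from $C$ over $a$, and from $a'$ over $aC$. Hence it is independent from $a'C$ over $a$, and $\stp(e/a)$ is almost internal.
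\end{proof}

\section{The smallest ring of scalars}\label{s:scalars}

We return to an arbitrary structure of finite Morley rank. The rings in Theorem \ref{B} will be definable hulls of the integers inside endomorphism rings.

Let $V$ be a torsion-free abelian definable group. Its proper definable subgroups have smaller rank, so some finite tuple $\bar v=(v_1,\dots,v_s)$ lies in none of them. A definable endomorphism of $V$ is determined by its value at $\bar v$. By a \emph{definable group of endomorphisms} we mean a uniformly definable family of endomorphisms closed under subtraction. Evaluation at $\bar v$ identifies it with a definable subgroup of $V^s$.

\begin{definition}
The group $V$ \emph{admits scalars} if some definable group of endomorphisms of $V$ contains the identity. In that case the descending chain condition yields a smallest such group, which we denote by $R(V)$.
\end{definition}

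\begin{lemma}\label{L:scalars}
Suppose that $V$ admits scalars, and let $R=R(V)$.
\begin{enumerate}
\item $R$ is a commutative unitary ring, and it commutes with every definable endomorphism of $V$.
\item Every definable subgroup of $V$ is an $R$-submodule, and every definable additive subgroup of $R$ is an ideal.
\item $R$ is a finite product of local rings of characteristic $0$, and each of $R$ and $V$ is internal to the other.
\end{enumerate}
Moreover, finite direct sums and definable quotients of groups admitting scalars admit scalars.
\end{lemma}
\begin{proof}
Let $\phi$ be a definable endomorphism of $V$, and let $W\le V$ and $I\le R$ be definable subgroups. Each of the conditions
\[
r\phi=\phi r,\qquad rW\subset W,\qquad rI\subset I
\]
defines a subgroup of $R$ containing $1$, and so holds for all $r\in R$. This gives (1) and (2), where closure under multiplication is the case $I=R$.

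The definable subgroup $Rv_1+\dots+Rv_s$ contains $\bar v$, so it equals $V$. On the other hand $R$ embeds in $V^s$ and is torsion-free. Together with Fact \ref{F:rings}, this gives (3).

Finally, $R(V_1)\times R(V_2)$ acts definably on $V_1\oplus V_2$, and by (2) the ring $R(V)$ acts on each definable quotient of $V$.
\end{proof}

The next argument is a variant of Myasnikov's construction \cite{My90,MS14}.

\begin{lemma}\label{L:bilinear}
Let $\beta:A\times B\to W$ be a definable bi-additive map of abelian groups, with $A$ and $B$ divisible. The subgroup generated by its image is definable and torsion-free, and it admits scalars.
\end{lemma}
\begin{proof}
Dividing $A$ and $B$ by their annihilators, we may assume that $\beta$ is non-degenerate. Then $A$ is torsion-free, because $\beta(na,b)=\beta(a,nb)$ and $B$ is divisible. Choose finite sets $E\subset A$ and $F\subset B$ with trivial annihilators.

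Consider the pairs of maps $\alpha:A\to A$ and $\alpha':B\to B$ such that
\[
\beta(\alpha a,b)=\beta(a,\alpha'b)\quad\text{for all $a$ and $b$.}
\]
For such a pair, $\alpha a$ is the unique $x$ with $\beta(x,b)=\beta(a,\alpha'b)$ for all $b\in F$. Thus $\alpha$ is additive and uniformly definable from the finite tuple $\alpha'|_F$. Likewise $\alpha'$ is uniformly definable from $\alpha|_E$. The tuples which arise in this way form a definable set. Hence the maps $\alpha$ form a definable group of endomorphisms of $A$. It contains the identity, so $A$ admits scalars.

By Fact \ref{F:Zilber}(1), the subgroup generated by the image of $\beta$ has the form $\beta(A,b_1)+\dots+\beta(A,b_n)$. It is therefore a definable quotient of $A^n$.
\end{proof}

\section{The two obstructions}\label{s:two}

We begin with solvable groups. Until Theorem \ref{T:two}, groups may carry extra structure.

\begin{prop}\label{P:solv}
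Let $G$ be a connected solvable definable group. There are connected nilpotent definable subgroups $D,U,N_0,N_1$ of $G$, the last two normal, such that $G'=D'\,U'\,N_0\,N_1$ and:
\begin{enumerate}
\item $D'$ and $N_0$ are torsion-free, and the additive groups of $\LL(D')$ and $\LL(N_0)$ admit scalars;
\item $U$ and $N_1$ have bounded exponent, and $N_1$ is almost internal.
\end{enumerate}
\end{prop}
\begin{proof}
Let $N$ be the last term of the lower central series of $G$. It is connected, definable and nilpotent, and $[G,N]=N$. By Fact \ref{F:solv} we can write
\[
G=QN,\qquad Q=D*U,\qquad N=N_0*N_1,
\]
where $Q$ is connected and nilpotent, $D$ and $N_0$ are divisible, and $U$ and $N_1$ have bounded exponent. Then $G'=Q'N=D'U'N_0N_1$.

The subgroup $[Q,N]$ is normal in $G$. Modulo it, the equality $[G,N]=N$ says that the nilpotent group $N$ is perfect. So $N=[Q,N]=[Q,N_0][Q,N_1]$. As the $N_i$ are connected with finite intersection, it follows that
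\begin{equation}\label{E:Q}
[Q,N_0]=N_0\quad\text{and}\quad[Q,N_1]=N_1.
\end{equation}

\smallskip
\noindent\emph{The group $D'$.} Write $D=T\times D_0$ as in Fact \ref{F:solv}(1). Then $D'=D_0'$ and $D/Z(D)\cong D_0/Z(D_0)$ are torsion-free. The bracket of $\LL(D_0)$ induces a bi-additive map
\[
\LL(D/Z(D))\times\LL(D/Z(D))\to\LL(D')
\]
whose image generates $\LL(D')$. This map is definable, being given by rational powers, computed in $D'$, of iterated commutators. So Lemma \ref{L:bilinear} applies.

\smallskip
\noindent\emph{The group $N_0$.} The divisible abelian group $V=N_0/N_0'$ has finitely many elements of each order, so the connected group $Q$ centralises its torsion. Since torsion lifts, the group $(g-1)V\cong V/C_V(g)$ is torsion-free for each $g\in Q$. By \eqref{E:Q}, the group $V$ is a definable quotient of a finite direct sum of such groups, so it is torsion-free. By Fact \ref{F:solv}(1) the torsion subgroup of $N_0$ embeds in $V$. Hence $N_0$ is torsion-free.

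Let $\n=\LL(N_0)$, and choose a tuple $\bar v\in\n^s$ as in Section \ref{s:scalars}. Let $\Lambda$ be the additive group generated by the endomorphisms $g-1$ of $\n$, for $g\in Q$. Evaluation at $\bar v$ identifies $\Lambda$ with the subgroup $[Q,\bar v]$ of $\n^s\rtimes Q$. By Fact \ref{F:Zilber}(2), each element of $\Lambda$ is a sum of boundedly many maps $\pm(g-1)$. So $\Lambda$ is a definable group of endomorphisms.

Apply Lemma \ref{L:bilinear} to the evaluation map $\Lambda\times\n\to\n$ and to the bracket of $\n$. We find that the subgroups $\Lambda\n$ and $[\n,\n]$ generated by their images admit scalars. Since $\n/[\n,\n]\cong V=[Q,V]$, we have $\n=\Lambda\n+[\n,\n]$. Thus $\n$ admits scalars.

\smallskip
\noindent\emph{The group $N_1$.} Take a maximal chain $N_1=M_0>\dots>M_t=1$ of connected definable normal subgroups of $G$. Its factors are abelian. Let $S$ be the intersection of their centralisers in $G$. By Fact \ref{F:solv}(2), the group $G/S$ embeds definably in a product of multiplicative groups of fields. So $G/S$ is almost internal, and $U\le S$.

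Let $e$ be the exponent of $N_1$. If $g\in S$ acts trivially on $N_1/M_j$, then $g^e$ acts trivially on $N_1/M_{j+1}$. Hence $S/C_G(N_1)$ has bounded exponent. The divisible nilpotent group $D/C_D(N_1)$ has finitely many elements of each order, so it maps to $G/S$ with finite kernel. It is therefore almost internal, and by Lemma \ref{L:comm} so is $[D,N_1]$.

Finally, $[D,N_1]$ is normal in $G$. On $N_1/[D,N_1]$ the group $D$ acts trivially, and $U$ centralises the factors of the image of our chain. So $Q$ centralises these factors too, and \eqref{E:Q} forces $N_1=[D,N_1]$.
\end{proof}

\begin{prop}\label{P:K}
Let $G$ be a connected definable $K$-group such that $G'$ is not almost internal. Then some ring $R(V)$ is not almost internal, or $G$ has a connected nilpotent definable subgroup $U$ of bounded exponent such that $U'$ is not almost internal.
\end{prop}
\begin{proof}
Let $J$ be the subgroup generated by the groups $B'$, where $B$ runs over the connected solvable definable subgroups of $G$. It is a definable normal subgroup, and we claim that $J=G'$.

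Let $P$ be the solvable radical of $G$, and let $S$ be one of the simple algebraic factors of $G/P$. A Borel subgroup of $S$ is a maximal solvable subgroup, hence it is definable. Let $B$ be the connected component of its preimage in $G$. Then $B'$ has non-trivial image in $S$, so the image of $J$ contains $S$. Thus $G=JP$, and $G=JP^\circ$ by connectedness. As $J$ contains $(P^\circ)'$, the quotient $G/J$ is abelian. This proves the claim.

By Fact \ref{F:Zilber}(1), the group $G'$ is a finite product of groups $B'$, so one of them is not almost internal. Now apply Proposition \ref{P:solv} and Lemma \ref{L:scalars}(3).
\end{proof}

\begin{theorem}\label{T:two}
A pure $K$-group $G$ fails the CBP if and only if it interprets a commutative local ring of characteristic $0$ which is not almost strongly minimal, or it has a connected nilpotent definable subgroup $U$ of bounded exponent such that $U'$ is not almost internal.
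\end{theorem}
\begin{proof}
If the CBP fails, then $(G^\circ)'$ is not almost internal by Theorem \ref{T:pure}, and we apply Proposition \ref{P:K}. If $R(V)$ is not almost internal, then neither is one of its local factors.

Conversely, assume the CBP. By Facts \ref{F:KP} and \ref{F:rings}, every definable commutative local ring of characteristic $0$ is almost strongly minimal. By Fact \ref{F:KP} and Lemma \ref{L:comm}, every connected definable group has an almost internal derived subgroup.
\end{proof}

\begin{remark}\label{R:Lazard}
Neither alternative can be dropped. Of the two groups in \cite[Section 5]{LP23}, one is torsion-free and the other interprets no infinite field.

If $U$ has exponent $p^n$ and class less than $p$, then the second alternative is also witnessed by a commutative ring. Indeed, the Lazard correspondence \cite[Chapter 10]{Kh98} makes $U$ into a definable Lie ring $L$ with $[L,L]=U'$. Adapting the last construction of \cite{LP23}, equip $\m=L^3$ with the product
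\[
(x,y,z)(x',y',z')=(0,0,[x,y']+[x',y]).
\]
Then $\Z/p^n\Z\oplus\m$ is a commutative local ring with finite residue field. Since $\m^2\cong[L,L]$ is internal to $\m/\ann(\m)$, the latter is not almost internal.
\end{remark}

\section{Algebraic groups of characteristic $0$}\label{s:alg}

From now on, $K$ is a saturated algebraically closed field of characteristic $0$, and our structure is interpretable in $K$. We keep the word \emph{definable} for this structure, and we say \emph{constructible} for sets definable in the field $K$.

\subsection{Dual numbers}
Let $V$ be a definable group admitting scalars. As a torsion-free commutative algebraic group, it is a finite-dimensional $K$-vector space. Constructible subgroups of vector spaces are subspaces, and constructible additive maps are linear. Therefore $R=R(V)$ is a $K$-subalgebra of $\End_K(V)$. Its ideals are finitely generated, hence definable. The subfield $K\cdot1$ need not be definable, and the following is immediate from the minimality of $R$:
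\begin{equation}\label{E:min}
\text{if $S$ is a quotient ring of $R$ in which $K\cdot 1$ is definable, then $S=K\cdot1$.}
\end{equation}

\begin{lemma}\label{L:reduced}
The group $V$ is almost internal if and only if $R$ is reduced. If $R$ is not reduced, then it has a quotient isomorphic to $K[\eps]$ which is not almost internal.
\end{lemma}
\begin{proof}
If $R$ is reduced, then it is a product of fields, and $V$ is almost internal. Otherwise $R$ has a quotient $K$-algebra $S\cong K[\eps]$. As $S$ is internal to $V$, it suffices to show that $S$ is not almost internal.

Suppose that it is. By Fact \ref{F:rings} we have $S\subset\acl(C,k)$, where $k$ is the residue field and $C$ is a finite set which contains $\eps$ and the parameters of $S$. Let $\sigma$ be an automorphism fixing $C$ and $k$ pointwise. It is trivial on $S/\eps S=k$, and hence also on $\eps S$. So $\sigma^n(x)=x+n(\sigma(x)-x)$ for every $x\in S$. As this orbit is finite, $\sigma(x)=x$. Hence $S\subset\dcl(C,k)$.

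By compactness there is a definable map $\pi$ from a subset of some $k^m$ onto $S$. The set $\pi^{-1}(K\cdot1)$ is constructible. Since $k$ is constructibly isomorphic to $K$, this set is definable in the field $k$. So $K\cdot1$ is definable, contrary to \eqref{E:min}.
\end{proof}

\begin{cor}\label{C:relic}
In a saturated structure interpretable in $\mathrm{ACF}_0$, the following are equivalent:
\begin{enumerate}
\item $H/Z(H)$ is not almost internal for some connected definable group $H$.
\item Some definable ring isomorphic to $K[\eps]$ is not almost strongly minimal.
\end{enumerate}
\end{cor}
\begin{proof}
Definable groups are algebraic of characteristic $0$, so they are $K$-groups with no infinite subgroup of bounded exponent. Thus (1) implies (2) by Proposition \ref{P:K} and Lemmas \ref{L:comm} and \ref{L:reduced}. For the converse, apply Lemma \ref{L:comm} to the Heisenberg group over the ring.
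\end{proof}

To deal with tori we need a multiplicative form of the minimality of $R$.

\begin{lemma}\label{L:units}
A definable subgroup $W$ of $R^\times$ which contains $K^\times$ contains $\exp(r)$ for every nilpotent $r\in R$.
\end{lemma}
\begin{proof}
The set $\w$ of nilpotent $r$ with $\exp(r)\in W$ is a definable additive subgroup, and so an ideal by Lemma \ref{L:scalars}. If it is not the whole nilradical, then $R/\w$ has a quotient $S\cong K[\eps]$. The algebraic group $W$ contains the semisimple and unipotent parts of its elements, and its unipotent elements form $\exp(\w)$. Hence its image in $S^\times$ consists of semisimple elements, and so equals $K^\times$. This contradicts \eqref{E:min}.
\end{proof}

\subsection{From scalars to the centroid}
Let $G$ be a connected algebraic group over $K$, regarded as a pure group. By \cite{Ro56} we have $G=G_{\rm aff}Z(G)^\circ$, where $G_{\rm aff}$ is the largest connected affine subgroup. Choose a Levi subgroup $L$ of $G_{\rm aff}$, a Borel subgroup $B_L$ of $L$ and a maximal torus $T$ of $B_L$. Let $G_u$ be the unipotent radical of $G_{\rm aff}$, and set
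\[
B=B_L\,G_u\,Z(G)^\circ,\qquad N=B_L'\,G_u.
\]
We write $\g,\lr,\bo_L,\tr,\ur,\bo,\n$ for the Lie algebras of $G,L,B_L,T,G_u,B,N$, and $\z$ for the center of $\g$. Thus $\g=\lr+\ur+\z$ and $\bo=\tr+\n+\z$. The centroid of $\g$ is the algebra of its $G$-equivariant endomorphisms.

As $G/B$ is complete, a $B$-fixed vector in a finite-dimensional $G$-module is $G$-fixed. So $B$-equivariant maps between $G$-modules are $G$-equivariant. Applied to linear forms on $\ur$, this gives $[\bo,\ur]=[\g,\ur]$. Hence
\begin{equation}\label{E:dec}
\g'=\lr'\oplus[\g,\ur]\quad\text{and}\quad\bo'=\bo_L'\oplus[\g,\ur].
\end{equation}
In particular $\bo'$ generates $\g'$ as a $G$-module, and the conjugates of $B'$ generate $G'$.

The group $B$ is a maximal solvable subgroup of $G$, so it is definable. It is connected because definable subgroups are closed. The exponential map identifies $\bo'$ with the definable Lie ring $\LL(B')$. When we apply Proposition \ref{P:solv} to $B$, the groups of bounded exponent are trivial. So $\bo'=\LL(D')+\LL(N_0)$ admits scalars. For the rest of the paper we set
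\[
R=R(\bo').
\]

\begin{lemma}\label{L:crit}
The pure group $G$ has the CBP if and only if $R$ is reduced.
\end{lemma}
\begin{proof}
The group $G'$ is a finite product of conjugates of $B'$, so it is almost internal if and only if $\bo'$ is. Apply Theorem \ref{T:pure} and Lemma \ref{L:reduced}.
\end{proof}

We want to extend a nilpotent element of $R$ from $\bo'$ to $\g$. The first step uses only representation theory.

\begin{lemma}\label{L:extend}
Let $V$ be a finite-dimensional $G$-module. Every $B$-equivariant linear map $\phi:\bo'\to V$ extends to a $G$-equivariant map $\g'\to V$.
\end{lemma}
\begin{proof}
We use \eqref{E:dec}. On the $G$-module $[\g,\ur]$ the map $\phi$ is already $G$-equivariant.

The Killing form of $\lr'$ identifies the restriction map $(\lr')^*\to(\bo_L')^*$ with the projection $\lr'\to\lr/\bo_L$. The $L$-module induced from the $B_L$-module $\lr/\bo_L$ is the space of global vector fields on $L/B_L$, and the natural map from $\lr'$ to this space is an isomorphism \cite{De77}. By Frobenius reciprocity, every $B_L$-equivariant map $V^*\to\lr/\bo_L$ therefore lifts to an $L$-equivariant map $V^*\to\lr'$. Dually, the restriction of $\phi$ to $\bo_L'$ extends $L$-equivariantly to $\lr'$.

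We now have an $L$-equivariant extension $\phi:\g'\to V$. The set of $x\in\lr'$ such that $\phi[u,x]=u\cdot\phi(x)$ for all $u\in\ur$ is an $L$-submodule. It contains $\bo_L'$, so it is $\lr'$. Hence $\phi$ is $G$-equivariant.
\end{proof}

\begin{lemma}\label{L:inner}
Let $r\in R$ be nilpotent. For every $x\in\bo$ there is $x'\in\bo$ such that $[x',y]=r[x,y]$ for all $y\in\n$.
\end{lemma}
\begin{proof}
The statement is linear in $x$ and trivial for $x\in\z$. So there are two cases.

Suppose first that $x\in\n$. The Fitting subgroup of $B$ is definable and equals $Z(B)N$. Given two of its elements $z\exp(x)$ and $z'\exp(y)$, with $z,z'\in Z(B)$ and $x,y\in\n$, the bracket $[x,y]\in\bo'$ is a definable function of them by Fact \ref{F:Malcev}. Hence
\[
\{r\in R\mid \forall x\in\n\ \exists x'\in\n\ \forall y\in\n\ \ [x',y]=r[x,y]\}
\]
is a definable additive subgroup of $R$. It contains $1$, so it is $R$.

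Suppose now that $x\in\tr$. By linearity we may assume that $x=d\mu(1)$ for a cocharacter $\mu$ of $T$. Write $\bo'=\bigoplus_{j\in\Z}V_j$, where $\ad x$ acts on $V_j$ as $j$. Each $V_j$ is the eigenspace of $\Ad\mu(2)$ for the rational eigenvalue $2^j$. So it is definable, and it is an $R$-submodule. For $u\in R^\times$, let $u^\mu$ be the automorphism of $\bo'$ which acts on $V_j$ as $u^j$.

The centraliser $Q=C_B(T)$ is definable, so
\[
W=\{u\in R^\times\mid u^\mu=\Ad(g)|_{\bo'}\text{ for some }g\in Z(Q)\}
\]
is a definable subgroup of $R^\times$. It contains $K^\times$, since $T\le Z(Q)$. By Lemma \ref{L:units}, some $g\in Z(Q)$ acts on $\bo'$ as the unipotent map
\[
\exp(r)^\mu=\exp(r\circ\ad x).
\]
Since $Q=Z(G)^\circ\,T\,C_N(T)$, we can write $g=zt\exp(x')$ with $z\in Z(G)^\circ$, $t\in T$ and $x'\in\n$, and then $\exp(x')\in Z(Q)$. Comparing unipotent parts gives $\ad x'=r\circ\ad x$ on $\bo'$. Both sides vanish on the Lie algebra of $Q$, which spans $\bo$ together with $\bo'$. So they agree on $\bo$.
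\end{proof}

\begin{prop}\label{P:centroid}
Every nilpotent $r\in R$ is the restriction to $\bo'$ of a nilpotent element of the centroid of $\g$.
\end{prop}
\begin{proof}
By Lemma \ref{L:scalars}, the map $r$ commutes with $\Ad(B)$. By Lemma \ref{L:extend} it extends to a $G$-equivariant map $c_0:\g'\to\g'$. This map is nilpotent, because $\bo'$ generates the $G$-module $\g'$. By equivariance, $[c_0x,y]=c_0[x,y]$ for $x\in\g'$ and $y\in\g$.

Let $\g^L$ be the space of $L$-fixed vectors. It is contained in $\bo$, and $\g=\g'+\g^L$ by complete reducibility. Let $x\in\g^L$. By Lemma \ref{L:inner}, the $L$-invariant element $c_0\circ\ad x|_\ur$ lies in the image of the $L$-equivariant map
\[
\g\to\Hom(\ur,\g),\qquad x'\mapsto\ad x'|_\ur.
\]
By complete reducibility it has a preimage $x'\in\g^L$. The maps $\ad x'$ and $c_0\circ\ad x$ then agree on $\ur$ and vanish on $\lr+\z$, so they are equal.

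Choose $x_1,\dots,x_n\in\g^L$ forming a basis of $\g$ modulo $\g'$, and extend $c_0$ to a linear map $c$ by $cx_i=x_i'$. Then $[cx,y]=c[x,y]$ for all $x,y\in\g$, so $c$ lies in the centroid. Its nilpotent part is a polynomial in $c$, so it lies in the centroid as well, and it still restricts to $c_0$.
\end{proof}

\subsection{The classification}
It remains to go back from the centroid to the group, which we do with a derivation of $K$.

\begin{theorem}\label{T:alg}
For a connected algebraic group $G$ over $K$, regarded as a pure group, the following are equivalent:
\begin{enumerate}
\item $G$ fails the CBP.
\item Some definable ring isomorphic to $K[\eps]$ is not almost strongly minimal.
\item The centroid of $\g$ has a nilpotent element $c$ with $c\g'\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (1) holds, then $R$ is not reduced by Lemma \ref{L:crit}. So (2) follows from Lemma \ref{L:reduced}, and (3) from Proposition \ref{P:centroid}. Also (2) implies (1), by Theorem \ref{T:two}. We now assume (3) and prove (1).

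\smallskip
\noindent\emph{Claim.} We may assume that $c\g$ is an abelian ideal contained in $\ur$.

\noindent\emph{Proof of Claim.} Replacing $c$ by a power, we may assume that $c\g'\neq0$ and $c^2\g'=0$. Then $[cx,cy]=c^2[x,y]=0$, so $c\g$ is an abelian ideal. It therefore lies in the nilradical $\ur+\z$ of $\g$. Moreover $c\g'\subset\g'\cap(\ur+\z)\subset\ur$, by \eqref{E:dec}.

Let $\pi:\ur+\z\to\ur$ be a projection with central kernel. Let $\rho:\g\to\g$ be a projection whose image contains $\g'$ and whose kernel is a complement of $\z\cap\g'$ in $\z$. Both are $G$-equivariant. So $c_1=\pi c\rho$ lies in the centroid, takes values in $\ur$, and agrees with $c$ on $\g'$. As $c_1^2\g'=0$, its image is abelian and $c_1^2\g\subset\z$. Also $c_1\z\subset\g'$ by the choice of $\rho$. Hence $c_1^5=0$, and we replace $c$ by $c_1$. \hfill$\square${\tiny Claim}

\smallskip
Suppose that $G$ has the CBP. Then $R$ is reduced, so $\bo'$ is spanned by common eigenvectors of $R$. Since $\bo'$ generates the $G$-module $\g'$, one of these eigenvectors $v$ satisfies $cv\neq0$. The line $Kv=Rv$ is definable. Thus the subgroup $\exp(Kv)$ is definable over a finite set $C\subset G$.

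Choose a countable algebraically closed subfield $k_0$ of $K$ over which $G$, $c$, $v$ and the points of $C$ are defined. Let $\partial$ be a non-zero derivation of $K$ which vanishes on $k_0$. The $k_0$-algebra map $\lambda\mapsto\lambda+\eps\,\partial\lambda$ induces a homomorphism
\[
G(K)\to G(K[\eps])=\g\rtimes G(K),\qquad g\mapsto(\ell(g),g).
\]
Thus $\ell(gh)=\ell(g)+\Ad(g)\ell(h)$. The map $\ell$ vanishes on $G(k_0)$, and it is functorial for homomorphisms defined over $k_0$. In particular $\ell(\exp\lambda v)=(\partial\lambda)v$.

For $j\ge1$ let $A_j=\exp(c^j\g)$. These are commutative normal subgroups of $G$ defined over $k_0$, and $A_j=1$ for large $j$. Put
\[
\sigma(g)=\exp(c\,\ell(g))\,g.
\]
As $\exp\circ\,c:\g\to A_1$ is a $G$-equivariant homomorphism, $\sigma$ is an endomorphism of $G$. Since $\ell(A_j)\subset c^j\g$, it preserves each $A_j$ and induces the identity on $G/A_1$ and on each $A_j/A_{j+1}$. So $\sigma$ is an automorphism. It fixes $C$, and therefore it preserves $\exp(Kv)$. But
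\[
\sigma(\exp\lambda v)=\exp\big((\partial\lambda)\,cv\big)\exp(\lambda v).
\]
Choosing $\lambda$ with $\partial\lambda\ne0$, we get $cv\in Kv$. As $c$ is nilpotent, this gives $cv=0$, a contradiction.
\end{proof}

We end with some applications of the criterion.

\begin{example}
A nilpotent element of the centroid vanishes on every one-dimensional weight space of $T$ in $\g$. So $G$ has the CBP whenever $\g'$ is generated as an ideal by such spaces. This applies to every parabolic subgroup of a reductive group.
\end{example}

\begin{example}
The tangent group of a connected algebraic group $H$ fails the CBP if and only if $H$ is non-abelian, since we may take for $c$ multiplication by $\eps$. This is the counterpart for groups of \cite[Theorem 4.9]{LP23}.

The kernel of $\mathrm{SL}_2(K[t]/(t^n))\to\mathrm{SL}_2(K)$ fails the CBP if and only if $n\ge4$. For $n\ge4$ we take multiplication by $t$, and for $n\le2$ the group is abelian. For $n=3$ its Lie algebra is free $2$-step nilpotent on three generators. There the identity $[cx,x]=0$ forces every $c$ in the centroid to act as a scalar on $\g/\z$, and hence on $\g'$.
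\end{example}

\begin{cor}
A connected algebraic group $G$ of characteristic $0$ with $\dim G/Z(G)\le3$ has the CBP. The four-dimensional group $K[\eps]\rtimes K[\eps]^\times$ does not.
\end{cor}
\begin{proof}
If the CBP fails, choose $c$ in the centroid and $x,y\in\g$ with $c[x,y]\ne0$ and $c^2\g'=0$. Taking brackets with $cy$, $cx$, $y$ and $x$ in turn shows that $x,y,cx,cy$ are linearly independent modulo $\z$. For the second statement, take for $c$ multiplication by $\eps$.
\end{proof}

\end{document}
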